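\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}
\newtheorem{definition}{Definition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\begin{center}
{\bf\Large Fractional heat equations with supercritical absorption:\\[2mm]
removable sets, packing dimension and generic solutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the nonnegative solutions of (F) $\partial_tu+(-\Delta)^\alpha u+t^\beta u^p=0$ in $(0,\infty)\times\R^N$, where $N\ge2$, $0<\alpha<1$, $\beta>-1$ and $1+\frac{2\alpha(1+\beta)}N\le p\le2+\beta$. Put $d_0=N-\frac{2\alpha(1+\beta)}{p-1}$ and $d_1=d_0+2\alpha$. A compact set of Hausdorff dimension $h$ and packing dimension $d$ is not removable as an initial singularity if $h>d_0$ or $d>d_1$. It is removable if $2\alpha h(N-d)<d_0(N-h)(d_1-d)$. In the interior of the remaining region both cases occur.

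In particular, some sets of Hausdorff dimension zero are not removable, and we show that no capacity characterizes removability. The generic compact set carries a continuum of solutions with the same initial trace. Solutions which vanish initially outside a set of dimension zero are dense among all solutions, and the generic solution is not $\sigma$-moderate. Hence the classification of solutions known for the Laplacian does not extend to (F).
\end{abstract}

\tableofcontents

\section{Introduction}

Let $N\ge2$, $\alpha\in(0,1)$, $\beta>-1$, $p>1$ and $Q_T=(0,T)\times\R^N$. This paper deals with the behaviour at $t=0$ of the nonnegative solutions of
\begin{equation}\label{eq}
\partial_tu+(-\Delta)^\alpha u+t^\beta u^p=0\quad\text{in }Q_\infty.
\end{equation}
Here
$$(-\Delta)^\alpha u(x)={\rm p.v.}\int_{\R^N}(u(x)-u(y))J(x-y)\,dy,\qquad J(x)=c_{N,\alpha}|x|^{-N-2\alpha},$$
and the constant is such that the symbol is $|\xi|^{2\alpha}$.

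For the classical equation
\begin{equation}\label{local}
\partial_tu-\Delta u+u^p=0
\end{equation}
this behaviour is completely understood. Brezis and Friedman \cite{BF} found that a point singularity at $t=0$ is removable exactly when $p\ge1+\frac2N$. Baras and Pierre \cite{BP} showed that the admissible initial measures are those which do not charge the null sets of the Bessel capacity $C_{2/p,p'}$. Marcus and V\'eron \cite{MV} attached to each solution an initial trace, made of a closed singular set and a Radon measure on its complement. They proved that it determines the solution when $p<1+\frac2N$, and their results show that a compact set is removable if and only if its capacity is zero. For $p\ge1+\frac2N$, Gkikas and V\'eron \cite{GV} proved that every solution is $\sigma$-moderate, and is therefore determined by a finer trace, which is defined up to sets of zero capacity. This is the parabolic form of the programme of Dynkin and Kuznetsov \cite{DK}, which was completed for elliptic equations by Mselati \cite{Ms}, Dynkin \cite{Dy} and Marcus \cite{Ma}.

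The corresponding theory for (\ref{eq}) was begun by Chen, V\'eron and Wang \cite{CVW}. They solved the problem with a bounded measure as initial datum for
$$p<p^*_\beta:=1+\frac{2\alpha(1+\beta)}N,$$
and they studied the limit as $k\to\infty$ of the solutions with data $k\delta_0$. For $p<p^{**}_\beta:=1+\frac{2\alpha(1+\beta)}{N+2\alpha}$ this limit is the flat solution
$$U_p(t)=a^{\frac1{p-1}}t^{-a},\qquad a:=\frac{1+\beta}{p-1}.$$
Chen and V\'eron \cite{CV} then constructed the initial trace. They also proved, for $\beta<p-1$, that a nonnegative bounded measure is admissible if and only if it does not charge the null sets of $C_{2\alpha(1+\beta)/p,\,p'}$. Thus, for measures, the situation is the same as for (\ref{local}). The critical Hausdorff dimension of this capacity is the first of the two numbers
$$d_0=N-2\alpha a,\qquad d_1=d_0+2\alpha.$$
The second one is, for $\beta=0$, the saturation dimension of Hughes \cite{Hu}. He showed in the subcritical case that a singular set of Hausdorff dimension larger than $d_1$ forces the solution to be flat. Note that $d_0=0$ at $p=p^*_\beta$, that $d_1=0$ at $p=p^{**}_\beta$, and that $d_1=N$ at $p=2+\beta$.

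We prove that the analogy with (\ref{local}) breaks down in the range
\begin{equation}\label{range}
p^*_\beta\le p\le2+\beta,\qquad\text{that is,}\qquad d_0\ge0\ \text{ and }\ d_1\le N.
\end{equation}
For $\beta=0$ this is the whole supercritical part of the range $p\le2$ in which (\ref{eq}) is associated with a superprocess.

By a {\it solution} we mean a nonnegative classical solution of (\ref{eq}) which is bounded in $[s,\infty)\times\R^N$ for every $s>0$. By \cite[Theorem D]{CV}, this boundedness holds as soon as $\int u(t,x)(1+|x|)^{-N-2\alpha}dx$ is locally integrable in $t>0$. The set $\U$ of all solutions is a compact metrizable space for the locally uniform convergence in $Q_\infty$.

\begin{definition}
$(i)$ A function $u\ge0$ vanishes off a compact set $K$ if $u(t,\cdot)\to0$ in $L^1_{loc}(\R^N\setminus K)$ as $t\to0$. The set $K$ is removable if $0$ is the only solution which vanishes off $K$.

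$(ii)$ A solution is moderate if it is dominated by $e^{-t(-\Delta)^\alpha}\mu$ for some measure $\mu\ge0$ with $\int(1+|x|)^{-N-2\alpha}d\mu<\infty$. It is $\sigma$-moderate if it is an increasing limit of moderate solutions.
\end{definition}

For solutions, the convergence in $(i)$ is automatically locally uniform (Lemma \ref{integr}). Our first result determines, apart from the boundary curves, what the Hausdorff and packing dimensions say about removability.

\begin{teo}\label{T1}
Assume (\ref{range}), and let $0\le h\le d\le N$.
\begin{itemize}
\item[$(i)$] If $h>d_0$ or $d>d_1$, no compact set $K$ with $\dim_HK=h$ and $\dim_PK=d$ is removable.
\item[$(ii)$] Every compact set with these dimensions is removable if
\begin{equation}\label{curve}
2\alpha\,h\,(N-d)<d_0\,(N-h)(d_1-d).
\end{equation}
\item[$(iii)$] If $h<d_0$, $d<d_1$ and the opposite strict inequality holds in (\ref{curve}), there are both removable and non-removable compact sets with these dimensions.
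\end{itemize}
If instead $p>2+\beta$, a compact set $K$ is removable when $\mathcal H^{d_0}(K)=0$, and it is not removable when $\dim_HK>d_0$.
\end{teo}

The last statement shows that the bound $p\le2+\beta$ is sharp. So is the bound $p\ge p^*_\beta$, since below it no nonempty set is removable \cite{CVW}. When $p^*_\beta<p<2+\beta$, the curve defined by equality in (\ref{curve}) joins $(h,d)=(d_0,d_0)$ to $(0,d_1)$.

We next describe the solutions carried by very small sets. A property is called {\it generic} if it holds on a dense $G_\delta$ set. The nonempty compact subsets of $\R^N$ are endowed with the Hausdorff distance.

\begin{teo}\label{T2}
Assume (\ref{range}). The generic compact set $K$ has Hausdorff dimension zero and $C_{2\alpha(1+\beta)/p,\,p'}(K)=0$, and there is a continuum of positive solutions $u$ with the following properties.
\begin{itemize}
\item[$(i)$] $u(t,\cdot)\to0$ locally uniformly in $\R^N\setminus K$ as $t\to0$.
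\item[$(ii)$] For every open ball $B$ meeting $K$,
$$\limsup_{t\to0}\int_Bu(t,x)\,dx=\infty,\qquad\text{and}\qquad\limsup_{t\to0}\ \min_{x\in K}\frac{u(t,x)}{U_p(t)}=1.$$
\item[$(iii)$] $u$ dominates no nonzero moderate solution.
\end{itemize}
Moreover, the removable compact sets are not the null sets of any nonnegative upper semicontinuous set function. In particular, they are not the null sets of any outer regular capacity.
\end{teo}

All these solutions have the initial trace $(K,0)$ in the sense of \cite{CV}. A local trace which disregards sets of zero capacity cannot distinguish them from $0$. Recording the singular points exactly does not distinguish them from each other, since all of them reach the maximal blow-up rate at every point of $K$. Our last theorem shows that such solutions are not exceptional.

\begin{teo}\label{T3}
Assume (\ref{range}). Every solution is a locally uniform limit of solutions each of which vanishes off some compact set of Hausdorff dimension zero. The generic element of $\U$ is positive and dominates no nonzero moderate solution. In particular it is not $\sigma$-moderate.
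\end{teo}

The mechanism is nonlocal. Suppose that a solution concentrates near $(0,x_0)$ with space-time integral $\lambda$. Elsewhere this is felt as an initial datum $\lambda J(\cdot-x_0)$. Since $J$ is not integrable, for small $\lambda$ this datum generates a solution whose space-time integral is much larger than $\lambda$. On a set which is large at suitable scales, this gain allows us to replace any source by sources of arbitrarily small total strength. Baire's theorem then gives solutions with no source left.

The two pointwise estimates of Section 2 are versions, adapted to (\ref{eq}), of known estimates with tails integrated in time; see Kassmann and Weidner \cite{KW}. The barrier argument used for the first one follows Silvestre \cite{Si} and Chang-Lara and D\'avila \cite{CD}. The use of Baire's theorem with the packing dimension is classical (see \cite{BiP}), as is the fact that generic compact sets are small at some scales and large at others \cite{Gr}. The packing dimension plays a comparable role for limsup random fractals \cite{KPX}.

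Section 2 contains the pointwise and mass estimates. In Section 3 we study the solutions with data $J*m$ and obtain an integral test for non-removability. Theorem \ref{T1} is proved in Section 4, and Theorems \ref{T2} and \ref{T3} in Section 5.

\section{Basic estimates}

\subsection{Notation and standard facts}

From now on $p\ge p^*_\beta$. We write $\theta=2\alpha$, $L=(-\Delta)^\alpha$ and $P_t=e^{-tL}$. The open $r$-neighbourhood of a set $E$ is $E_r$, and $|E|$ is its Lebesgue measure. Integrals without a domain are over $\R^N$. The kernel $\Gamma$ of $P_t$ satisfies
\begin{equation}\label{kernel}
\Gamma(t,x)\asymp\frac{t}{(t^{1/\theta}+|x|)^{N+\theta}},\qquad|D_x^j\Gamma|\le\frac{Ct}{|x|^{N+\theta+j}}\ \ (j\le2),\qquad|\partial_t\Gamma|\le\frac C{|x|^{N+\theta}}.
\end{equation}
The first estimate is in \cite{BG}. The others follow from it by scaling and by the identity $\nabla\Gamma^{(N)}=-2\pi x\,\Gamma^{(N+2)}$ between the kernels in dimensions $N$ and $N+2$ (see \cite{BJ}).

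Put $\omega(x)=(1+|x|^2)^{-(N+\theta)/2}$ and $\omega_R=\omega(\cdot/R)$. Uniformly in $R\ge1$,
\begin{equation}\label{weight}
|\phi|+|D\phi|+|D^2\phi|\le\omega_R\quad\Longrightarrow\quad|L\phi|\le C\omega_R.
\end{equation}
To see this, split the integral defining $L\phi(x)$ at $|x-y|=1$ and at $|x-y|=(R+|x|)/2$; compare \cite[Lemma 2.1]{BV}.

For $0\le f\in L^\infty$, let $u_f$ be the bounded solution with initial datum $f$. We use the standard theory of bounded solutions (see \cite[Sections 2--4]{CVW}). Classical solutions coincide with those given by Duhamel's formula, and the comparison principle and the $L^1$ contraction hold. Duhamel's formula also gives equicontinuity, for positive times, of bounded families. Every solution satisfies $u\le U_p$, whence the compactness of $\U$. We record four consequences.
\begin{itemize}
\item[(P1)] $u_{f+g}\le u_f+u_g$, and $u_{\lambda f}\ge\lambda u_f$ for $0\le\lambda\le1$.
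\item[(P2)] If $0\le f_n\to f$ weakly$^*$ in $L^\infty$ and $s_n\to0$, the solutions with data $f_n$ at time $s_n$ converge locally uniformly to $u_f$.
\item[(P3)] If $u(s)\ge f\ge0$, then $u(t)\ge\exp\big(-\int_s^t\tau^\beta\|P_{\tau-s}f\|_\infty^{p-1}d\tau\big)P_{t-s}f$.
\item[(P4)] $\U$ is invariant under translations in $x$ and under $T_ru(t,x)=r^{-\theta a}u(t/r^\theta,x/r)$.
\end{itemize}
For (P2), pass to the limit in Duhamel's formula. In (P3), the right-hand side is a subsolution.

Let $\Ss$ be the class of continuous functions $w\ge0$ on $Q_\infty$ which satisfy, in the sense of Duhamel's formula between positive times,
\begin{equation}\label{S}
\partial_tw+Lw+Vw=0\quad\text{for some measurable $V$ with}\quad t^\beta w^{p-1}\le V\le pa/t.
\end{equation}
Since $t^\beta U_p^{p-1}=a/t$, this class contains $\U$ and all differences $u-v$ of solutions with $u\ge v$. It is invariant under $T_r$. For $w\in\Ss$ and $0<s<t$,
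\begin{equation}\label{two}
w(t)\le Ct^{-a},\qquad(s/t)^{pa}P_{t-s}w(s)\le w(t)\le P_{t-s}w(s).
\end{equation}
Hence $w$ is either positive everywhere or identically zero, and its mass $M(t)=\int w(t,x)\,dx$ is nonincreasing.

\subsection{Pointwise estimates}

\begin{lemma}\label{lower}
There is $c>0$ such that for $u\in\U$, $x\in\R^N$ and $0<t\le R^\theta$,
\begin{equation}\label{low}
u(t,x)\ge c\min\Big\{t^{-a},\ R^{-N-\theta}\iint_{Q_t}u(s,y)\,\omega_R(y-x)\,dyds\Big\}.
\end{equation}
If $u_n\in\U$ and $\iint_{Q_1}u_n\omega\to\infty$, infinite terms being allowed, then $u_n\to U_p$.
\end{lemma}
\pf We may take $R=1$, $x=0$ and $u>0$. Fix $\psi\in C_c^\infty(B_1)$ with $0\le\psi\le1$ and $\psi(0)=1$. At the zeros of $\psi$ we have $L\psi<0$. By compactness there are $c_0,C_0>0$ such that, for $|y|\le1$,
$$L\psi(y)+c_0\int\psi\omega\le C_0\psi(y),\qquad J(y-\cdot)\ge c_0\,\omega.$$
Let $I(s)=\int u(s)\omega$ and $0<\epsilon<t$. Choose $\sigma\in(0,c_0/2]$ so that
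$$b:=\sigma\int_\epsilon^tI=\min\Big\{t^{-a},\frac{c_0}2\int_\epsilon^tI\Big\},$$
and solve $\Sigma'+C_0\Sigma+s^\beta\Sigma^p=\sigma I$ with $\Sigma(\epsilon)=0$. Then $0\le\Sigma\le t^{-a}$ on $[\epsilon,t]$. So $\int_\epsilon^t(C_0+s^\beta\Sigma^{p-1})ds\le C_0+\frac1{1+\beta}$, and therefore $\Sigma(t)\ge cb$.

Suppose that $z=\Sigma(s)\psi(y)$ touches $u$ for the first time at $(s,y)$, with $s\le t$. Then $|y|\le1$ and $\partial_s(u-z)\le0$ there. On the other hand,
$$-L(u-z)(s,y)=\int(u-z)(s,y')J(y-y')\,dy'\ge c_0I(s)-c_0\Sigma(s)\int\psi\omega,$$
so that at this point
$$\partial_s(u-z)\ge c_0I-(\Sigma'+C_0\Sigma+s^\beta\Sigma^p)\psi\ge(c_0-\sigma)I>0.$$
This is a contradiction. Hence $u(t,0)\ge\Sigma(t)$, and (\ref{low}) follows as $\epsilon\to0$.

In the second statement, $\iint_{Q_t}u_n\omega\to\infty$ for every $t>0$, because $u_n\le U_p$. Thus any limit point $u$ satisfies $u(s)\ge cs^{-a}$ for $s\le1$. Compare $u$ with the solution of $y'+t^\beta y^p=0$, $y(s)=cs^{-a}$, and let $s\to0$. This gives $u=U_p$.\fin

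\begin{lemma}\label{upper}
Let $D$ be compact, and let $\chi\in C_c^\infty$ satisfy $0\le\chi\le1$ and $\chi=1$ near $D$. For $w\in\Ss$, $x\in D$ and $0<s<t\le1$,
$$w(t,x)\le P_{t-s}[\chi w(s)](x)+C(D,\chi)\int_s^t\!\!\int w\,\omega.$$
If $w=u_f$, one may take $s=0$.
\end{lemma}
\pf Let $G(\tau,y)=(1-\chi(y))\Gamma(t-\tau,x-y)$. Then $G(t,\cdot)=0$, and $|\partial_\tau G|+|LG|\le C\omega$ by (\ref{kernel}) and (\ref{weight}). Testing (\ref{S}) with $G$ gives
$$\int w(s)G(s)=\int_s^t\!\!\int\big(VwG+w(LG-\partial_\tau G)\big).$$
Insert this in Duhamel's formula for $w(t,x)$. The terms containing $V$ have a nonpositive sum, since $G\le\Gamma(t-\tau,x-y)$.\fin

\begin{lemma}\label{integr}
If $u\in\U$ vanishes off a compact set $K$, then $u\in L^1(Q_1)$, and $u(t)\to0$ locally uniformly in $\R^N\setminus K$.
\end{lemma}
\pf Since $u\ne U_p$, Lemma \ref{lower} gives $\iint_{Q_1}u\omega<\infty$. The uniform convergence then follows from Lemma \ref{upper} with $\supp\chi\cap K=\emptyset$ and $s\to0$.

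Let $\zeta$ be smooth, with $0\le\zeta\le1$, $\zeta=0$ near $K$ and $\zeta=1$ outside a ball $B$. Let $\eta\in C_c^\infty$ satisfy $0\le\eta\le1$ and $\eta=1$ near $0$. Test the equation with $\zeta\omega_R\eta(\cdot/j)$, use (\ref{weight}) and let $j\to\infty$. The function $I_R(t)=\int u(t)\omega_R$, which is integrable on $(0,1)$, satisfies
$$I_R(t)\le\int_Bu(t)+C\int_0^tI_R,$$
with $C$ independent of $R\ge1$. So $\int_0^1I_R\le e^C\int_0^1\!\int_Bu$. Let $R\to\infty$.\fin

\subsection{Mass estimates}

For a compact set $E$ and $r>0$, mollification gives a smooth $\zeta_r$ with values in $[0,1]$ such that $\zeta_r=0$ on $E_r$, $\zeta_r=1$ outside $E_{3r}$, and $|L\zeta_r|\le Cr^{-\theta}$. Let $w\in\Ss\cap L^1(Q_1)$ vanish off $E$. Testing with $\zeta_r\eta(\cdot/j)$ and letting $j\to\infty$, we obtain, with $\lambda=0$,
\begin{equation}\label{tail}
\int w(t)\zeta_r\le Cr^{-\theta}\Big(\lambda+\int_0^tM\Big)\qquad\text{for all }r,t>0.
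\end{equation}
The case $\lambda>0$ will occur in Section 3.

\begin{lemma}\label{mass}
Let $0\le d\le N$ with $d<d_1$, and assume that $|E_r|\le Ar^{N-d}$ for $r\le3$. If $w\in\Ss\cap L^1(Q_1)$ satisfies (\ref{tail}) with some $\lambda\ge0$, then
$$tM(t)\le\int_0^tM\le C(A,d)\big(\lambda+t^{(d_1-d)/\theta}\big)\qquad\text{for }0<t\le1.$$
\end{lemma}
\pf Let $Y(t)=\epsilon+\lambda+\int_0^tM$ with $\epsilon>0$. By (\ref{two}) and (\ref{tail}),
$$Y'\le C\big(t^{-a}r^{N-d}+r^{-\theta}Y\big)\qquad\text{for every }r\le1.$$
Put $\kappa=\theta/(N-d+\theta)$ and choose $r=\min\{1,(t^aY)^{\kappa/\theta}\}$. Then $Y'\le C(t^{-a\kappa}Y^{1-\kappa}+Y)$, that is, $(Y^\kappa)'\le C(t^{-a\kappa}+Y^\kappa)$. Since $1-a\kappa=\kappa(d_1-d)/\theta>0$, we conclude by integrating and letting $\epsilon\to0$.\fin

We call a compact set $K$ {\it null} if $0$ is the only function of $\Ss\cap L^1(Q_1)$ which vanishes off $K$. Null sets are removable by Lemma \ref{integr}. We call $K$ {\it thin} if
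\begin{equation}\label{thin}
\int_0^1t^\beta|K_{t^{1/\theta}}|^{1-p}dt=\infty.
\end{equation}

\begin{lemma}\label{thinlem}
If $w\in\Ss\cap L^1(Q_1)$ vanishes off a thin set $K$ and $\sup_{t<1}\int w(t)\omega<\infty$, then $w=0$. Finite sets are thin and null.
\end{lemma}
\pf By (\ref{tail}) with $r=1$, the mass is bounded. Let $M_0=M(0+)$. Then $\iint_{Q_1}t^\beta w^p\le\iint_{Q_1}Vw\le M_0$. Suppose that $M_0>0$. Apply (\ref{tail}) with $r=(\Lambda t)^{1/\theta}$ and $\Lambda$ large. For small $t$ it gives $\int_{K_{3r}}w(t)\ge M_0/2$, whence $\int w(t)^p\ge c|K_{3r}|^{1-p}$ by H\"older's inequality. This contradicts (\ref{thin}).

Finite sets are thin because $p\ge p^*_\beta$. If $K$ is finite, Lemma \ref{mass} with $d=0$ gives $M(t)\le Ct^{d_0/\theta}\le C$, so the first statement applies.\fin

\section{Non-integrable singularities as initial data}

\subsection{The solutions $W_m$}

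Let $\A(E)$ be the set of finite nonnegative combinations of Dirac masses at points of $E$. The total mass of $m$ is denoted by $|m|$. For $m\in\A(\R^N)$ we define
$$W_m=\lim_{n\to\infty}u_{\min\{J*m,\,n\}}\in\U,\qquad w_\lambda=W_{\lambda\delta_0}.$$
By (P1) and (P4),
\begin{equation}\label{alg}
W_m\le W_{m+m'}\le W_m+W_{m'},\qquad w_\lambda\ge\lambda w_1\ \ (\lambda\le1),\qquad T_rw_\lambda=w_{\lambda r^{d_1}}.
\end{equation}

\begin{lemma}\label{W}
Let $E$ be compact and $m\in\A(E)$.
\begin{itemize}
\item[$(i)$] $W_m$ belongs to $L^1(Q_1)$ and satisfies (\ref{tail}) with $\lambda=|m|$. Moreover,
\begin{equation}\label{L1}
\iint_{Q_1}W_m\le C(E)\Big(|m|+\iint_{Q_1}W_m\omega\Big).
\end{equation}
\item[$(ii)$] For every compact set $D$ disjoint from $E$ and every $t\le1$,
\begin{equation}\label{loc}
W_m\le C(D,E)\Big(|m|+\iint_{Q_t}W_m\omega\Big)\qquad\text{in }(0,t]\times D.
\end{equation}
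\item[$(iii)$] For $\zeta\in C_c^\infty(\R^N\setminus E)$,
\begin{equation}\label{weak}
\int W_m(t)\zeta+\iint_{Q_t}\big(W_mL\zeta+s^\beta W_m^p\zeta\big)=\int(J*m)\zeta.
\end{equation}
\item[$(iv)$] For $t>0$, $w_\lambda(t)\to0$ in $L^1$ and in $L^\infty$ as $\lambda\to0$. Also $w_\lambda\to U_p$ as $\lambda\to\infty$.
\end{itemize}
\end{lemma}
\pf Let $f=\min\{J*m,n\}$, which is bounded and integrable. Since $\int f\zeta_r\le C|m|r^{-\theta}$, the solution $u_f$ satisfies (\ref{tail}) with $\lambda=|m|$. Lemma \ref{mass}, applied to the set $\supp m$ with $d=0$, bounds $u_f$ in $L^1(Q_1)$ independently of $n$. Testing with $\zeta_1$, for which $|L\zeta_1|+1-\zeta_1\le C(E)\omega$, gives (\ref{L1}) for $u_f$. Lemma \ref{upper} gives (\ref{loc}) for $u_f$. Now $(i)$--$(iii)$ follow by monotone convergence.

By (\ref{weak}), the decreasing limit of $w_\lambda$ as $\lambda\to0$ vanishes off $\{0\}$. It is zero by Lemma \ref{thinlem}. Dominated convergence and (\ref{two}) give the convergence in $L^1$ and $L^\infty$. Finally, the limit as $\lambda\to\infty$ dominates $u_f$ for every bounded $f$ with compact support. By (P2) it dominates the solutions with constant data, so it is $U_p$.\fin

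By (\ref{alg}) and $(iv)$, the map $\sigma\mapsto W_{m+\sigma m'}$ is continuous from $[0,\infty)$ to $\U$. By $(ii)$, $W_m\ne U_p$, and hence $W_m<U_p$ everywhere.

\begin{lemma}\label{uniq}
Let $F$ be finite, $m\in\A(F)$ and $u\in\U\cap L^1(Q_1)$. Assume that $u$ is bounded in $(0,1]\times D$ for every compact set $D\subset\R^N\setminus F$, and that $u(t)\to J*m$ in $\mathcal D'(\R^N\setminus F)$ as $t\to0$. Then $u=W_m$.
\end{lemma}
\pf Let $\chi\in C_c^\infty(\R^N\setminus F)$ with $0\le\chi\le1$. Then $\chi u(s)\to\chi\,(J*m)$ weakly$^*$ in $L^\infty$. By comparison and (P2), $u\ge u_{\chi\min\{J*m,n\}}$. Letting $\chi\uparrow1$ and then $n\to\infty$, we get $u\ge W_m$. By (\ref{weak}), the function $u-W_m\in\Ss\cap L^1(Q_1)$ vanishes off $F$. It is zero because $F$ is null.\fin

\subsection{An integral test for non-removability}

For a bounded set $E$ put
$$\I(E)=\int_0^1t^{-a}|E_{t^{1/\theta}}|\,dt.$$
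We call a nonempty compact set $K$ {\it rich} if $\I(K\cap B)=\infty$ for every open ball $B$ which meets $K$. We denote by $X_K$ the closure in $\U$ of $\{W_m:m\in\A(K)\}$. This is a compact connected set which contains $0$ and $U_p$. In particular it has no isolated point.

\begin{lemma}\label{amp}
If $\I(E)=\infty$ and $\delta>0$, then $\iint_{Q_1}W_\nu\omega$ is unbounded over the measures $\nu\in\A(E)$ with $|\nu|=\delta$.
\end{lemma}
\pf Let $\Phi(\epsilon)=\int_{2^{-\theta}}^1\int_{B_{1/2}}w_\epsilon$. Applying (P3) with $f=\epsilon\min\{J,A\}$, we find
$$\liminf_{\epsilon\to0}\frac{\Phi(\epsilon)}\epsilon\ge\int_{2^{-\theta}}^1\int_{B_{1/2}}P_t[\min\{J,A\}].$$
Since $J$ is not integrable at $0$, letting $A\to\infty$ gives $\Phi(\epsilon)/\epsilon\to\infty$.

Let $r_j=2^{-j}$, and let $F_j$ be a maximal $r_j$-separated subset of $E$. As $|E_{r_j}|\le C\,\#F_j\,r_j^N$, the hypothesis implies that $S_n:=\sum_{j=0}^n\#F_j\,r_j^{d_1}\to\infty$. Put
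$$\epsilon=\delta/S_n,\qquad\nu=\epsilon\sum_{j=0}^nr_j^{d_1}\sum_{x\in F_j}\delta_x.$$
Then $|\nu|=\delta$. By (\ref{alg}), $W_\nu\ge(T_{r_j}w_\epsilon)(\cdot,\cdot-x)$ for $x\in F_j$. The cylinders $(r_{j+1}^\theta,r_j^\theta)\times B_{r_j/2}(x)$ are disjoint and lie in a fixed bounded set. Therefore
$$\iint_{Q_1}W_\nu\omega\ge c(E)S_n\Phi(\epsilon)=c(E)\,\delta\,\frac{\Phi(\epsilon)}\epsilon,$$
which tends to $\infty$ with $n$.\fin

\begin{proposition}\label{small}
If $K$ is rich and $\delta>0$, then $\{W_m:m\in\A(K),\ |m|<\delta\}$ is dense in $X_K$.
\end{proposition}
\pf Let $m=m'+\lambda_0\delta_{x_0}\in\A(K)$. We show that $W_m=\lim W_{m'+\mu_n}$ for some $\mu_n\in\A(K)$ with $|\mu_n|\to0$. The proposition then follows by replacing the atoms of $m$ one after another.\smallskip

\noindent{\it Step 1. Choice of $\mu_n$.} By Lemmas \ref{amp} and \ref{lower}, there are $\nu_n\in\A(K\cap B_{1/n}(x_0))$ with $|\nu_n|=1/n$ and $W_{\nu_n}\to U_p$. For large $n$,
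$$W_{m'}(1,0)\le W_m(1,0)<W_{m'+\nu_n}(1,0).$$
So there is $\sigma_n\in[0,1]$ such that, with $\mu_n=\sigma_n\nu_n$ and $u_n=W_{m'+\mu_n}$,
\begin{equation}\label{norm}
u_n(1,0)=W_m(1,0)<U_p(1).
\end{equation}

\noindent{\it Step 2. Compactness.} By (\ref{norm}) and Lemma \ref{lower}, $\iint_{Q_1}u_n\omega$ is bounded. By (\ref{L1}), $u_n$ is bounded in $L^1(Q_1)$. Let $F=\supp m'\cup\{x_0\}$. By (\ref{loc}), for every compact set $D\subset\R^N\setminus F$ the functions $u_n$, with $n$ large, are uniformly bounded in $(0,1]\times D$.

Along a subsequence, $u_n\to u\in\U\cap L^1(Q_1)$, and $u_n\,dxdt$ converges vaguely in $[0,1]\times\R^N$ to $u\,dxdt+\pi$. Here $\pi$ is a finite nonnegative measure carried by $\{t=0\}$. We have $u_n\le W_{m'}+W_{\mu_n}$, and $W_{m'}$ is a fixed integrable function. Since $W_{\mu_n}\le u_n$, estimate (\ref{loc}) shows that $W_{\mu_n}$ is uniformly bounded near every point $(0,x)$ with $x\ne x_0$. Hence $\pi=\lambda\delta_{(0,x_0)}$ for some $\lambda\ge0$.\smallskip

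\noindent{\it Step 3. The limit.} Let $\zeta\in C_c^\infty(\R^N\setminus F)$. The function $L\zeta$ is continuous and tends to $0$ at infinity, and $L\zeta(x_0)=-\int J(\cdot-x_0)\zeta$. Also $J*\mu_n\to0$ uniformly on $\supp\zeta$. Passing to the limit in (\ref{weak}) for $u_n$, we obtain for $t\le1$
$$\int u(t)\zeta+\iint_{Q_t}\big(uL\zeta+s^\beta u^p\zeta\big)=\int\big(J*(m'+\lambda\delta_{x_0})\big)\zeta.$$
By Lemma \ref{uniq}, $u=W_{m'+\lambda\delta_{x_0}}$. Thus $u$ and $W_m$ are ordered, and they agree at $(1,0)$ by (\ref{norm}). Hence $u=W_m$.\fin

\begin{proposition}\label{baire}
If $K$ is rich, the generic element of $X_K$ vanishes off $K$. In particular, $K$ is not removable.
\end{proposition}
\pf Fix $x_*\notin K$, and consider the open sets
$$\mathcal O_j=\{u\in X_K:\ u(t,x_*)<1/j\ \text{ for some }t<1/j\}.$$
By (\ref{loc}), $\limsup_{t\to0}W_m(t,x_*)\le C|m|$ for $m\in\A(K)$. So $\mathcal O_j$ is dense by Proposition \ref{small}, and $\bigcap_j\mathcal O_j$ is a dense $G_\delta$.

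For $m\in\A(K)$ we have $J*m\ge c|m|$ in $B_1(x_*)$. By (P3), $W_m(t,x_*)\ge c\min\{|m|,1\}$ for $t\le1$. Together with (\ref{low}), this gives constants $c_*,C$, depending on $K$ and $x_*$, such that for $t\le1$
\begin{equation}\label{rev}
W_m(t,x_*)<c_*\quad\Longrightarrow\quad|m|+\iint_{Q_t}W_m\omega\le CW_m(t,x_*).
\end{equation}
Let $u=\lim W_{m_n}$ belong to every $\mathcal O_j$. Take $j>1/c_*$ and $t_j<1/j$ with $u(t_j,x_*)<1/j$. For large $n$ we also have $W_{m_n}(t_j,x_*)<1/j$. By (\ref{rev}) and (\ref{loc}), $W_{m_n}\le C(D)/j$ in $(0,t_j]\times D$ for every compact set $D$ disjoint from $K$. The same bound holds for $u$. As $j$ is arbitrary, $u$ vanishes off $K$.\fin

\section{Proof of Theorem \ref{T1}}

We use Frostman's lemma and Tricot's description of the packing dimension (see \cite{BiP}). By the latter, $\dim_PK$ is the infimum of the numbers $d$ for which $K$ is covered by countably many compact sets $E$ satisfying $|E_r|\le C(E)r^{N-d}$ for $r\le1$. We also need the following consequence of (\ref{kernel}), obtained by summing over dyadic annuli. For a measure $\mu\ge0$ and $0\le\gamma\le N$,
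\begin{equation}\label{frost}
\mu(B_r(x))\le Cr^\gamma\ \text{ for all }x,r\quad\Longrightarrow\quad\|P_t\mu\|_\infty\le Ct^{(\gamma-N)/\theta}.
\end{equation}
Note that $\int_0^1t^{\beta+(p-1)(\gamma-N)/\theta}dt<\infty$ if and only if $\gamma>d_0$.

\subsection{The case $h>d_0$ or $d>d_1$}

The case $h>d_0$ is classical, and the argument is valid for every $p$. The set $K$ carries a probability measure $\mu$ as in (\ref{frost}) with $\gamma>d_0$. By (P3), the solution with datum $P_s\mu$ at time $s$ lies between $cP_t\mu$ and $P_t\mu$ for $s<t\le1$. A limit as $s\to0$ is a positive solution which vanishes off $K$.

Assume now that $d>d_1$. If $\I(E)<\infty$, then $|\overline E_r|\le Cr^{N-d_1}$ for small $r$. Hence $K$ cannot be covered by countably many sets with $\I(E)<\infty$. Remove from $K$ all the rational open balls $B$ for which $K\cap B$ has such a cover. What remains is a nonempty compact set, and it is rich. By Proposition \ref{baire}, $K$ is not removable. This proves $(i)$.

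\subsection{The case of inequality (\ref{curve}), and the case $p>2+\beta$}

\begin{lemma}\label{split}
$(i)$ Let $w\in\Ss\cap L^1(Q_1)$ vanish off a compact set $K$ which is covered by open sets $O_1,\dots,O_n$. Then $w=\sum w_i$, where $w_i\in\Ss\cap L^1(Q_1)$ vanishes off $K\cap\overline{O_i}$.

$(ii)$ A compact set which is covered by countably many null sets is null.
\end{lemma}
\pf $(i)$ Take continuous functions $\chi_i\ge0$ with $\sum\chi_i=1$ in $\R^N$ and $K\cap\supp\chi_i\subset O_i$. Let $w_i^s$ solve the linear equation (\ref{S}), with the potential $V$ of $w$, and with datum $\chi_iw(s)$ at time $s$. Then $w_i^s\ge0$ and $\sum_iw_i^s=w$. Along a sequence $s\to0$, $w_i^s$ converges locally uniformly to some $w_i\in\Ss$, and $\sum w_i=w$.

If $0\le\zeta\in C_c^\infty(\R^N\setminus\supp\chi_i)$, then $\int w_i^s(t)\zeta\le\|L\zeta\|_\infty\iint_{Q_t}w$. So $w_i(t)\to0$ in $L^1_{loc}$ outside $\supp\chi_i$. The same holds outside $K$, because $w_i\le w$.

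$(ii)$ Let $0\ne w\in\Ss\cap L^1(Q_1)$ vanish off this set, and let $K$ be the smallest compact set off which $w$ vanishes. It is nonempty, since finite sets are null. By Baire's theorem there is an open ball $B$, centred at some $x_0\in K$, such that $K\cap\overline B$ is null. Apply $(i)$ with $O_1=B$ and with $O_2$ such that $x_0\notin\overline{O_2}$. Then $w_1=0$, so $w$ vanishes off $K\cap\overline{O_2}$. This contradicts the minimality of $K$.\fin

Let $0\le e\le N$ with $e<d_1$, and let $w\in\Ss\cap L^1(Q_1)$ vanish off $E$. Lemma \ref{mass}, after rescaling, gives
\begin{equation}\label{eff}
|E_r|\le AR^er^{N-e}\ \text{ for }r\le3R\quad\Longrightarrow\quad M(t)\le C(A,e)R^{d_0}\ \text{ for }t\ge R^\theta.
\end{equation}

\noindent{\bf Proof for $p>2+\beta$.} Here $d_1>N$ and $d_0>0$. So (\ref{eff}) applies with $e=N$ to any set contained in a ball of radius $R$. If $\mathcal H^{d_0}(K)=0$, cover $K$ by finitely many open balls with $\sum R_i^{d_0}<\epsilon$. Let $w\in\Ss\cap L^1(Q_1)$ vanish off $K$. Lemma \ref{split} gives $M(t)\le C\epsilon$ for $t\ge\epsilon^{\theta/d_0}$. Hence $w=0$, and $K$ is null.\fin

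\noindent{\bf Proof of $(ii)$.} Inequality (\ref{curve}) implies that $d_0>0$ and $d<d_1\le N$. We increase $h$ and $d$ slightly, keeping (\ref{curve}). By Lemma \ref{split}$(ii)$, it suffices to prove that $K$ is null when
$$\dim_HK<h\qquad\text{and}\qquad|K_r|\le Cr^{N-d}\ \text{ for }r\le1.$$
Since $d_1-d_0=\theta$, we can choose $e$ with $\max\{d,d_0\}<e<d_1$ and
\begin{equation}\label{eps}
\varepsilon:=\frac{d_0}e\,\frac{(N-h)(e-d)}{N-d}-h\Big(1-\frac{d_0}e\Big)>0.
\end{equation}

Given $j_0\ge0$, cover $K$ by dyadic cubes which meet $K$ and whose sides satisfy $\rho_i\le2^{-j_0}$ and $\sum\rho_i^h\le1$. Let $O_i$ be the concentric open cubes of side $3\rho_i$, and keep a finite subcover. Put $E^i=K\cap\overline{O_i}$ and define $R_i$ by
$$R_i^e=\sum_{r\le\rho_i,\ r\text{ dyadic}}r^{e-N}|E^i_r|.$$
Then $R_i\ge c\rho_i$, and the hypothesis of (\ref{eff}) holds for $E^i$ and $R_i$, with a uniform constant $A$. For $r\le\rho_i$ this follows from the definition. For $\rho_i<r\le3R_i$ it follows from $|E^i_r|\le Cr^N$.

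Consider the cubes of a given side $\rho$. There are $n\le\rho^{-h}$ of them, and for $r\le\rho$ the sets $E^i_r$ have bounded overlap. Therefore
$$\sum_{\rho_i=\rho}R_i^e\le C\sum_{r\text{ dyadic}}r^{e-N}\min\{\rho^{N-h},r^{N-d}\}\le C\rho^{\frac{(N-h)(e-d)}{N-d}},$$
because $d<e<N$. By H\"older's inequality and (\ref{eps}),
$$\sum_{\rho_i=\rho}R_i^{d_0}\le n^{1-d_0/e}\Big(\sum_{\rho_i=\rho}R_i^e\Big)^{d_0/e}\le C\rho^\varepsilon.$$
Summing over $\rho$ gives $\sum_iR_i^{d_0}\le C2^{-j_0\varepsilon}$.

Let $w\in\Ss\cap L^1(Q_1)$ vanish off $K$, and let $t>0$. For large $j_0$ we have $R_i^\theta\le t$ for all $i$. Lemma \ref{split}$(i)$ and (\ref{eff}) then give $M(t)\le C2^{-j_0\varepsilon}$. Hence $w=0$.\fin

\subsection{The intermediate case}

For $S\subset\{1,2,\dots\}$ put $s(j)=N\,\#(S\cap[1,j])$, and let
$$K(S)=\Big\{\sum_{l\in S}2^{-l}x_l:\ x_l\in\{0,1\}^N\Big\}.$$
Let $F_j\subset K(S)$ be the set of the $2^{s(j)}$ sums which involve only indices $l\le j$. The sets $x+[0,2^{-j}]^N$, $x\in F_j$, are the {\it cubes of generation $j$}. It is standard (see \cite{BiP}) that
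$$\dim_HK(S)=\liminf_{j\to\infty}\frac{s(j)}j,\qquad\dim_PK(S)=\limsup_{j\to\infty}\frac{s(j)}j.$$
So every pair of dimensions $0\le h\le d\le N$ is realized by such a set.\medskip

\noindent{\bf Proof of $(iii)$.} The hypotheses imply that $0<h<d_0<d<d_1<N$. Compact sets with dimensions $(h,h)$ or $(0,d)$ satisfy (\ref{curve}), so they are null by the proof of $(ii)$. The union of one set of each kind is null, and its dimensions are $(h,d)$.

It remains to find a non-removable set with $\dim_H\le h$ and $\dim_P\le d$. Its union with a set of dimensions $(h,d)$ will then be the second example.\smallskip

\noindent{\it Step 1. The set.} For $B>1$ put $A=B-\frac{d_1}N(B-1)$. When $\gamma=d_0$ and $B=\theta/(d_1-d)$, we have
$$d_1-\frac{d_1-\gamma}B=d,\qquad\frac\gamma A=\frac{Nd_0(d_1-d)}{\theta(N-d)+d_0(d_1-d)}<h.$$
The last inequality is the opposite of (\ref{curve}). Decreasing $B$ and then increasing $\gamma$ slightly, we obtain $B>1$ and $\gamma\in(d_0,d_1)$ with
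\begin{equation}\label{par}
d_1-\frac{d_1-\gamma}B<d,\qquad\frac\gamma A<h.
\end{equation}
Starting from a large integer $i_1$, define
$$j_k=(k+1)i_k,\qquad i_{k+1}=\lceil Bj_k\rceil,\qquad l_k=\Big\lfloor i_{k+1}-\frac{d_1}N(i_{k+1}-j_k)\Big\rfloor.$$
The set $S$ contains no integer of $[1,i_1]$ or of $(j_k,l_k]$, and it contains all the integers of $(l_k,i_{k+1}]$. An integer $l\in(i_k,j_k]$ belongs to $S$ when $\lfloor\gamma l/N\rfloor>\lfloor\gamma(l-1)/N\rfloor$. Thus
\begin{equation}\label{blocks}
|s(l)-s(i_k)-\gamma(l-i_k)|\le N\ \ (i_k\le l\le j_k),\qquad s(i_{k+1})-s(j_k)\ge d_1(i_{k+1}-j_k).
\end{equation}
Along $j_k$, $l_k$ and $i_{k+1}$, the ratio $s(j)/j$ tends to $\gamma$, $\gamma/A$ and $d_1-(d_1-\gamma)/B$ respectively. Between these indices it is monotone up to $o(1)$. By (\ref{par}), $K=K(S)$ satisfies $\dim_HK<h$ and $s(j)\le dj+C$. In particular $|K_r|\le Cr^{N-d}$ for $r\le3$.

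For $u\in\U$ put $t_j=2^{-j\theta}$ and
$$y_j=t_j^a\,\inf\{u(t,x):\ t_j/2\le t\le t_j,\ x\text{ in a cube of generation }j\}.$$
The constants below do not depend on $u$, $k$ or $i_1$.\smallskip

\noindent{\it Step 2. We claim that $y_{j_k}\ge c\min\{1,y_{i_{k+1}}\}$.} Write $j=j_k$ and $i=i_{k+1}$. Each cube $Q$ of generation $j$ contains $2^{s(i)-s(j)}$ cubes of generation $i$. So
$$\int_{t_i/2}^{t_i}\int_Qu\ge\tfrac12\,2^{s(i)-s(j)-id_1}\,y_i\ge\tfrac12\,2^{-jd_1}y_i$$
by (\ref{blocks}). If $i_1$ is large, then $t_i\le t_j/2$. The claim follows from (\ref{low}) with $R=2^{-j}$.\smallskip

\noindent{\it Step 3. We claim that there are $C_1,c_1>0$ such that}
$$y_{j_k}\ge C_12^{-(j_k-i_k)(\gamma-d_0)}\quad\Longrightarrow\quad y_{i_k}\ge c_1.$$
Rescale a cube of generation $i_k$ to the unit cube by (P4), and put $n=j_k-i_k$. Let $f$ be the uniform probability density on the union of its subcubes of generation $j_k$, which now have side $2^{-n}$. By (\ref{blocks}),
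$$f\le C2^{n(N-\gamma)},\qquad\int_{B_r(x)}f\le Cr^\gamma\quad\text{for all }x,r.$$
On these subcubes the rescaled solution satisfies $u(t_n)\ge y_{j_k}2^{n(N-d_0)}$. So $u(t_n)\ge f$ if $C_1$ is large enough.

For $\tau>t_n$ we have $\|P_{\tau-t_n}f\|_\infty\le C\tau^{(\gamma-N)/\theta}$. This follows from the bound on $f$ if $\tau\le2t_n$, and from (\ref{frost}) otherwise. Since $\gamma>d_0$, (P3) gives $u(t)\ge cP_{t-t_n}f$ for $t_n<t\le1$. As $t_n\le1/4$, the right-hand side is at least a constant $c_1>0$ on $[\frac12,1]\times[0,1]^N$.\smallskip

\noindent{\it Step 4. Conclusion.} Let $m_k=2^{-i_kd_1}\sum_{x\in F_{i_k}}\delta_x$ and $u_k=W_{m_k}$. Let $c_2>0$ be the least of $1$, $c_1$ and the minimum of $w_1$ on $[\frac12,1]\times[0,1]^N$. By (\ref{alg}), $y_{i_k}(u_k)\ge c_2$. If $i_1$ is large enough, Steps 2 and 3 show that $y_{i_{l+1}}\ge c_2$ implies $y_{i_l}\ge c_2$ for every $l$. Hence $y_{i_1}(u_k)\ge c_2$ for all $k$, and any limit point $u$ of $(u_k)$ is nonzero.

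On the other hand, $|m_k|\le C2^{-i_k(d_1-d)}\to0$. By Lemma \ref{mass},
$$\iint_{Q_t}u_k\le C\big(|m_k|+t^{(d_1-d)/\theta}\big).$$
Then (\ref{loc}) gives $u\le C(D)\,t^{(d_1-d)/\theta}$ in $(0,1]\times D$ for every compact set $D$ disjoint from $K$. So $u$ vanishes off $K$, and $K$ is not removable.\fin

\section{Generic sets and generic solutions}

Throughout this section (\ref{range}) holds, so that $a\ge1$.

\subsection{Proof of Theorem \ref{T2}}

\noindent{\it Step 1. Generic compact sets.} Finite sets are dense in the complete metric space of nonempty compact sets. So every $G_\delta$ family which contains the finite sets is dense. This applies to the null sets of any nonnegative upper semicontinuous set function which vanishes on finite sets. Examples are the Hausdorff contents of positive dimension and the capacity $C_{2\alpha(1+\beta)/p,\,p'}$, which is outer regular and vanishes on points because $d_0\ge0$ (see \cite{AH}). It applies to the thin sets, since the integral in (\ref{thin}) is lower semicontinuous in $K$ by Fatou's lemma. By Lemma \ref{W}$(iv)$, it also applies to the following property.
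\begin{itemize}
\item[(C)] For every $n\ge1$ there are $j\ge1$ and $r<1/n$ such that $K$ is covered by $j$ open balls of radius $r$ and $j\,\|w_{nr^{d_1}}(1/n)\|_\infty<1/n$.
\end{itemize}

The generic compact set is also rich. Indeed, for a rational open ball $B$ and an integer $n$, consider the sets $K$ such that $K\cap\overline B=\emptyset$ or $\I(K\cap B)>n$. They form an open family, by Fatou's lemma. This family is dense: if $K$ meets $\overline B$, add to $K$ a small closed ball contained in $B$ and close to $K$. This makes $\I(K\cap B)$ infinite, because $a\ge1$.

Thus the generic compact set is not removable, by Proposition \ref{baire}. If the removable sets were the null sets of a nonnegative upper semicontinuous function, they would form a $G_\delta$ family containing the finite sets, and the generic set would be removable. This proves the last statement of the theorem.\smallskip

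\noindent{\it Step 2. The solutions.} Let $K$ be rich and thin and satisfy (C). We show that the generic $u\in X_K$ has properties $(i)$--$(iii)$. This suffices, since a dense $G_\delta$ subset of a compact metric space without isolated points has the cardinality of the continuum.

Property $(i)$ follows from Proposition \ref{baire} and Lemma \ref{integr}. Since $P_t\omega\le C\omega$ for $t\le1$, a moderate solution $v$ satisfies $\sup_{t<1}\int v(t)\omega<\infty$. If moreover $v\le u$, then $v=0$ by Lemma \ref{thinlem}. This is $(iii)$.

Let $B$ be a rational open ball meeting $K$, and let $l\ge1$. The set of $u\in X_K$ such that $\int_Bu(t)>l$ for some $t<1/l$ is open. It contains every $W_m$ for which $m\in\A(K)$ has an atom in $B$, by (\ref{weak}) and because $J$ is not integrable at $0$. Such functions are dense in $X_K$. This gives the first part of $(ii)$.

For the second part, consider the open set
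$$\mathcal O'_l=\big\{u\in X_K:\ \min_Ku(t)>(1-1/l)U_p(t)\ \text{ for some }t<1/l\big\}.$$
Given $n$, take a cover as in (C), choose a point $x_i\in K$ in each ball which meets $K$, and put $\nu_n=nr^{d_1}\sum\delta_{x_i}$. By (\ref{alg}), $W_{\nu_n}\le1/n$ for $t\ge1/n$. So $W_{m+\nu_n}\to W_m$ for every $m\in\A(K)$. Moreover,
$$\min_{x\in K}\frac{W_{m+\nu_n}(r^\theta,x)}{U_p(r^\theta)}\ge\min_{|y|\le2}\frac{w_n(1,y)}{U_p(1)},$$
and the right-hand side tends to $1$ by Lemma \ref{W}$(iv)$. Hence $\mathcal O'_l$ is dense. As $u\le U_p$, the proof is complete.\fin

\subsection{Proof of Theorem \ref{T3}}

\begin{lemma}\label{d1}
The solutions $u_f$ with $0\le f\in C_c(\R^N)$ are dense in $\U$.
\end{lemma}
\pf By (P2), it suffices to show that $u_{u(s)}\to u$ as $s\to0$, for every $u\in\U$. This is clear if $\beta=0$. In general, put $V=t^\beta u^{p-1}$, and for $t>s$ put $z(t)=u_{u(s)}(t-s)$ and $b(t)=(1-s/t)^\beta$. Then
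$$\partial_tz+Lz+b\,t^\beta z^p=0,\qquad z(s)=u(s).$$
By (P3), $z\ge cP_{t-s}u(s)\ge cu$ for $t\le2s$. For $t\ge2s$ we have $b\le2$, so $cu$ is a subsolution if $c$ is small. Thus $z\ge cu$ for all $t>s$, with $c\in(0,1)$ independent of $s$. By convexity,
$$\frac{z^p-u^p}{z-u}\ge\frac{1-c^p}{1-c}\,u^{p-1}=:(1+3\sigma)u^{p-1},\qquad\sigma>0.$$
Therefore $z-u$ solves a linear equation with zero datum at time $s$, with source $(1-b)Vu$, and with a potential at least
$$(1+3\sigma)bV\ge(1+\sigma)V-Ct^{-1}{\bf1}_{\{t<\Lambda s\}}.$$
Here $\Lambda$ does not depend on $s$.

Let $G(T,t)$ be the evolution operator of $L+(1+\sigma)V$. Fix $(T,x)$ and put $q(t)=G(T,t)[V(t)u(t)](x)$. Then
$$|z-u|(T,x)\le C\int_s^T|1-b(t)|\,q(t)\,dt.$$
Duhamel's formula for $u$ reads $u(T,x)=G(T,t)[u(t)](x)+\sigma\int_t^Tq$. It shows that $q\in L^1(0,T)$ and that $q(t)\le a\,u(T,x)/t$. For $\delta\le1$, the integral over $(s,(1+\delta)s)$ is thus at most $C\int_0^\delta(1+\tau^\beta)d\tau$. The remaining integral tends to $0$ with $s$, by dominated convergence. Hence $z(T,x)\to u(T,x)$, and we conclude by equicontinuity.\fin

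\begin{lemma}\label{d2}
The solutions $W_m$, $m\in\A(\R^N)$, are dense in $\U$.
\end{lemma}
\pf Let $\varphi(\lambda)=\int w_\lambda(1)$. By (\ref{alg}) and Lemma \ref{W}$(iv)$, $\varphi$ is continuous, $\varphi(0)=0$, and $\varphi(\lambda)\ge c\min\{\lambda,1\}$. For small $\lambda$ and all $\Lambda>0$ we have
\begin{equation}\label{spike}
\|w_\lambda(1)\|_\infty\le C\varphi(\lambda),\qquad\int_{|x|>\Lambda/2}w_\lambda(1)\le C\Lambda^{-\theta}\varphi(\lambda).
\end{equation}
Indeed, the first bound follows from (\ref{two}) with $s=\frac12$ and $t=1$. Then (\ref{low}) gives $\iint_{Q_1}w_\lambda\omega\le C\varphi(\lambda)$, and (\ref{L1}) gives $\lambda+\iint_{Q_1}w_\lambda\le C\varphi(\lambda)$. The second bound now follows from (\ref{tail}).

Let $0\le f\in C_c(\R^N)$, and fix a large $\Lambda$. For small $\rho$, tile $\R^N$ by cubes $D_i$ of side $r=\Lambda\rho$ and centres $x_i$. Choose $\lambda_i\ge0$ such that
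$$\varphi(\lambda_i)=f(x_i)\Lambda^N\rho^{\theta a}.$$
These numbers tend to $0$ uniformly as $\rho\to0$, and only finitely many are nonzero. Put
$$m=\rho^{d_1}\sum_i\lambda_i\delta_{x_i},\qquad v_i=(T_\rho w_{\lambda_i})(\rho^\theta,\cdot-x_i).$$
Then $\int v_i=f(x_i)r^N$. By (\ref{alg}),
$$\sum_i{\bf1}_{D_i}v_i\le W_m(\rho^\theta)\le\sum_iv_i.$$
By (\ref{spike}), $v_i\le C\Lambda^N\|f\|_\infty$ and $\int_{\R^N\setminus D_i}v_i\le C\Lambda^{-\theta}\int v_i$.

Let $\phi_\rho$ be the function which, on each $D_i$, is the multiple of $v_i$ with mean value $f(x_i)$. It is bounded independently of $\rho$, it converges weakly$^*$ to $f$ as $\rho\to0$, and
$$\|W_m(\rho^\theta)-\phi_\rho\|_{L^1}\le C(f)\Lambda^{-\theta}.$$
By (P2) and the $L^1$ contraction, any limit point $u$ of $W_m$ as $\rho\to0$ satisfies $\|u(t)-u_f(t)\|_{L^1}\le C(f)\Lambda^{-\theta}$ for all $t>0$. Letting $\Lambda\to\infty$, we see that $u_f$ lies in the closure of the $W_m$. Lemma \ref{d1} ends the proof.\fin

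\noindent{\bf Proof of Theorem \ref{T3}.} By Step 1 of the proof of Theorem \ref{T2}, there is a rich and thin compact set $K^0$ of Hausdorff dimension zero. We may assume that $0\in K^0$. For $0\ne m\in\A(\R^N)$, the set $K=\supp m+K^0$ is a finite union of translates of $K^0$. So it is rich, thin and of dimension zero, and $W_m\in X_K$. By Proposition \ref{baire} and Lemma \ref{d2}, the set $\mathcal E$ of solutions which vanish off some thin compact set of dimension zero is dense in $\U$. This proves the first statement.

Let $\mathcal F_n$ be the set of $u\in\U$ for which there is $v\in\U$ with
$$v\le u,\qquad v(1,0)\ge1/n,\qquad\sup_{t<1}\int v(t)\omega\le n.$$
It is closed, by the compactness of $\U$ and Fatou's lemma. It does not meet $\mathcal E$, by Lemmas \ref{integr} and \ref{thinlem}. Hence it is nowhere dense. Every solution which dominates a nonzero moderate solution belongs to some $\mathcal F_n$. Finally, $0$ is not isolated in $\U$, so the generic solution is positive.\fin

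\noindent{\bf Open problems.} Theorem \ref{T1} does not treat the boundary curves between its three regions. Theorems \ref{T2} and \ref{T3} show that the known traces do not classify the solutions in the range (\ref{range}), but they do not provide a substitute. It would be interesting to know whether a solution is determined by its moderate minorants together with the germ at $t=0$ of the space-time set $\{u>U_p/2\}$.

\end{document}
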